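\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{example}[subsection]{Example}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\lyap}{\vec{\lambda}_{\mu}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}

\begin{document}

\title[Large deviations for random matrix products]{A short proof of the large deviation principle for random matrix products}
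\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove Sert's large deviation principle for the Cartan projection of a Zariski dense random walk. The existence of the rate function, its convexity and the uniqueness of its zero all follow from one inequality, which is proved by compactness.
\end{abstract}

\maketitle

\section{Introduction}

Let $X_1,X_2,\ldots$ be independent random invertible matrices with common law $\mu$, and put $Y_n=X_n\cdots X_1$. In dimension one, $\log\|Y_n\|$ is a sum of independent variables, and Cram\'er's theorem gives the exponential cost of each deviation of its average. In higher dimension the logarithm of the norm is only subadditive, and one has to control the cancellation that can occur in a product.

It is natural to follow all the singular values at once. Let $G$ be a connected semisimple linear real algebraic group with Cartan decomposition $G=K\exp(\fa^+)K$, where $\fa^+$ is a closed Weyl chamber in a Cartan subspace $\fa$. The Cartan projection $\kappa:G\to\fa^+$ is defined by $g\in K\exp(\kappa(g))K$. For the special linear group, it lists the logarithms of the singular values in decreasing order. We call a probability measure $\mu$ on $G$ \emph{Zariski dense} if the semigroup $\Gamma$ generated by its support is Zariski dense in $G$. It has a \emph{finite exponential moment} if $\int e^{s\|\kappa(g)\|}\,d\mu(g)<\infty$ for some $s>0$.

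Furstenberg and Kesten \cite{FK} showed that, under a first moment condition, $\frac1n\kappa(Y_n)$ converges almost surely to a constant $\lyap$, the Lyapunov vector. For Zariski dense $\mu$ with a finite exponential moment, the probability of staying at a fixed distance from $\lyap$ is exponentially small, by work of Le Page \cite{LePage} and Benoist--Quint \cite{BQ}. Sert \cite{Sert} obtained the full analogue of Cram\'er's theorem.

\begin{definition}
Let $I:\fa\to[0,\infty]$ be lower semicontinuous. Random variables $\xi_n$ in $\fa$ satisfy the \emph{large deviation principle} (LDP) with rate function $I$ if
\[
\liminf_{n\to\infty}\tfrac1n\log\PP(\xi_n\in O)\geq-\inf_O I,
\qquad
\limsup_{n\to\infty}\tfrac1n\log\PP(\xi_n\in F)\leq-\inf_F I
\]
for all open $O$ and closed $F$. The \emph{weak} LDP requires the second bound only for compact $F$. The function $I$ is \emph{proper} if its sublevel sets are compact.
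\end{definition}

\begin{theorem}[Sert \cite{Sert}]\label{main}
If $\mu$ is Zariski dense in $G$ and has a finite exponential moment, then $\frac1n\kappa(Y_n)$ satisfies the LDP with a proper convex rate function, which vanishes at $\lyap$ and nowhere else.
\end{theorem}

The purpose of this article is to give a short proof of this theorem.

\begin{remark}
1. We prove it in the full generality of \cite{Sert}, for reductive groups over any local field. This includes the weak LDP without moment assumptions and the formula for the rate function as a Legendre transform (Theorems \ref{weak} and \ref{full}). The further results of \cite{Sert}, on the effective support and on Jordan projections, are not discussed here.\\[3pt]
2. The only input from Lie theory is the standard expression of $\kappa$ through norms in irreducible representations (Lemma \ref{reps}). For the special linear group this is the singular value decomposition. The exponential decay theorem of Le Page and Benoist--Quint is not assumed, and is reproved on the way.
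\end{remark}

Sert's proof confines the walk to Schottky semigroups, on which $\kappa$ is almost additive. It rests on the theorem of Abels--Margulis--Soifer \cite{AMS} and on Benoist's estimates for products of proximal elements \cite{Benoist}. Convexity needs a second construction, which merges two Schottky families, and the uniqueness of the zero is quoted from \cite{LePage,BQ}. We use none of these ingredients.

Several of the ideas we do use are well known. Quint \cite{Quint} made $\kappa$ almost additive by inserting an element of a finite set between two factors. For norms this property is called quasi-multiplicativity. Feng \cite{Feng} derived it from irreducibility by compactness, and Bochi--Morris \cite{BM} treated several representations at once using the Zariski topology. Lemma \ref{zariski} and the first step of Proposition \ref{key} adapt these arguments. The subadditive approach to the LDP goes back to Ruelle and Lanford (see \cite{BZ}), and its form with exponential test functions to Bryc \cite{Bryc} (see also \cite[\S4.4, \S6.4]{DZ}).

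The closest earlier work in spirit is that of Boulanger--Mathieu--Sert--Sisto \cite{BMSS}. They combine insertion from a Schottky set with Fekete's lemma to study the distance travelled by a random walk on a hyperbolic space, and they locate the zero of the rate function by a separate and longer argument. Corso has studied free products \cite{Corso1} and has recently given a unified approach for countable groups \cite{Corso2}. The latter includes a weak LDP for the log-norm of matrix products with countably supported increments; we have seen only part of that paper.

What we add is an averaged form of insertion, valid for arbitrary log-Lipschitz test functions and uniform in the starting point, and the observation that it yields every assertion of Theorem \ref{main}, including the one about the zero.

\subsection{Overview of the argument}
A product of two matrices can be much smaller than the product of their norms. After rescaling, however, the two factors $A,B$ range over a compact set of nonzero endomorphisms, and irreducibility forbids $A\gamma B$ to vanish for all $\gamma\in\Gamma$. So a bounded number of extra steps of the walk prevents cancellation, with probability bounded below. This gives the inequality
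\[
\E f(\kappa(Y_{n+p}B))\geq c\,\E f(\kappa(Y_n)+\kappa(B))
\]
for all $f>0$ such that $\log f$ is $t$-Lipschitz, where $p$ and $c>0$ do not depend on $n$, $B$ or $f$.

We apply it twice. With $f=e^{-t\|\cdot-u\|}$ and Fekete's lemma, it shows that
\begin{equation}\label{formula}
I(x)=\sup_{t>0}\ \lim_{n\to\infty}-\frac1n\log\E e^{-t\|\kappa(Y_n)-nx\|}
\end{equation}
is well defined and convex. The weak LDP follows at once. With a piecewise linear $f$, it compares a Lyapunov exponent $\lambda$ with the mean growth rate $\beta$ from the worst starting point $B$, and gives $\beta\geq(1-c)\beta+c\lambda$. Thus $\beta\geq\lambda$, and a Chernoff bound then locates the zero of $I$.

\subsection{Organization of the article}
Section \ref{sec2} contains the algebraic preliminaries. In Section \ref{sec3} we state the general results, prove the inequality above, and deduce the weak LDP and convexity. Section \ref{sec4} treats the assertions that need moment conditions.

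\section{Preliminaries on the Cartan projection}\label{sec2}

\subsection{Connected reductive groups}
From now on $\mathrm{k}$ is a local field and $G$ is the group of $\mathrm{k}$-points of a connected reductive $\mathrm{k}$-group. We fix a Cartan projection $\kappa:G\to\fa^+\subset\fa$ as in \cite[Chapter 8]{BQ} and put $d=\dim\fa$. We may assume $d\geq1$. The following standard facts are all that we need about $\kappa$.

\begin{lemma}[Tits \cite{Tits}; see {\cite[Chapter 8]{BQ}}]\label{reps}
There are irreducible $\mathrm{k}$-rational representations $\rho_i:G\to\GL(V_i)$, $1\leq i\leq d$, norms on the spaces $V_i$, and a basis $\chi_1,\ldots,\chi_d$ of $\fa^*$ such that
\[
\log\|\rho_i(g)\|=\chi_i(\kappa(g))\qquad(g\in G).
\]
Moreover $\kappa(g^{-1})=\iota\kappa(g)$ for a linear map $\iota:\fa\to\fa$, the opposition involution.
\end{lemma}

Here $\chi_i$ is the highest weight of $\rho_i$, and the norm formula is \cite[Lemma 8.17]{BQ}. One takes a representation for each simple root and completes the basis with characters of $G$.

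\begin{example}
For $G=\SL(d+1,\R)$, take $\rho_i=\wedge^i$ with the Euclidean norm. The formula says that $\|\wedge^ig\|$ is the product of the $i$ largest singular values of $g$.
\end{example}

\subsection{Tuples of endomorphisms}
We identify $\fa$ with $\R^d$ through the coordinates $\chi_i$ and give it the supremum norm. Put
\[
\cE=\prod_{i=1}^d\bigl(\End(V_i)\setminus\{0\}\bigr),
\qquad
\kappa(B)=(\log\|B_i\|)_{1\leq i\leq d}\quad\text{for }B\in\cE.
\]
We regard $g\in G$ as the tuple $(\rho_i(g))_i\in\cE$ and multiply tuples coordinatewise. By Lemma \ref{reps}, the two meanings of $\kappa(g)$ agree.

Let $\ell(g)=\max(\|\kappa(g)\|,\|\kappa(g^{-1})\|)$. By Lemma \ref{reps} again, $\ell(g)$ is at most a constant multiple of $\|\kappa(g)\|$. Submultiplicativity of operator norms gives
\begin{equation}\label{step}
\|\kappa(gB)-\kappa(B)\|\leq\ell(g)\qquad(g\in G,\ B\in\cE).
\end{equation}

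Zariski density enters the proof only through the next lemma.

\begin{lemma}\label{zariski}
Let $\Gamma\subset G$ be Zariski dense. For all $A,B\in\cE$ there is $\gamma\in\Gamma$ such that $A_i\rho_i(\gamma)B_i\neq0$ for every $i$.
\end{lemma}

\begin{proof}
The set $U_i=\{g\in G:A_i\rho_i(g)B_i\neq0\}$ is Zariski open. It is nonempty: by irreducibility, the translates under $G$ of the image of $B_i$ span $V_i$, so they do not all lie in $\ker A_i$. Since $G$ is irreducible in the Zariski topology, the open set $U_1\cap\cdots\cap U_d$ is nonempty, and it therefore meets $\Gamma$.
\end{proof}

\section{Existence of LDP and convexity of the rate function}\label{sec3}

\subsection{Statement of results}
Let $\mu$ be a Zariski dense Borel probability measure on $G$. As before, $Y_n=X_n\cdots X_1$ with the $X_j$ independent of law $\mu$, and $Y_0$ is the identity. The following two theorems, both due to Sert \cite{Sert}, contain Theorem \ref{main}.

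\begin{theorem}\label{weak}
The sequence $\frac1n\kappa(Y_n)$ satisfies the weak LDP with a convex rate function $I$. This function is given by \eqref{formula} and is infinite outside $\fa^+$.
\end{theorem}

\begin{theorem}\label{full}
Suppose in addition that $\mu$ has a finite exponential moment.\\[3pt]
1. The full LDP holds, and $I$ is proper.\\[3pt]
2. The only zero of $I$ is $\lyap$.\\[3pt]
3. If $\int e^{s\|\kappa(g)\|}\,d\mu(g)<\infty$ for all $s>0$, then $\Lambda(\theta)=\lim_n\frac1n\log\E e^{\theta(\kappa(Y_n))}$ exists for all $\theta\in\fa^*$, and $I(x)=\sup_{\theta\in\fa^*}(\theta(x)-\Lambda(\theta))$ for all $x\in\fa$.
\end{theorem}

\subsection{An insertion inequality}
No moment assumption is made in this section. Expectations of positive functions are allowed to be infinite.

\begin{proposition}\label{key}
For every $t>0$ there are an integer $p\geq1$ and $c\in(0,1]$ such that
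\[
\E f(\kappa(Y_{n+p}B))\geq c\,\E f(\kappa(Y_n)+\kappa(B))
\]
for all $n\geq0$, all $B\in\cE$, and all $f:\fa\to(0,\infty)$ such that $\log f$ is $t$-Lipschitz.
\end{proposition}

\begin{proof}
Let $\psi(r)=\min(r,1/r)^t$ for $r>0$, and $\psi(0)=0$. For $A,B\in\cE$, $g\in G$ and $j\geq1$, put
\[
\varphi(A,g,B)=\min_i\psi\left(\frac{\|A_i\rho_i(g)B_i\|}{\|A_i\|\,\|B_i\|}\right),
\qquad
\Phi_j(A,B)=\E\varphi(A,Y_j,B).
\]
The function $\varphi$ is continuous, takes values in $[0,1]$, and is unchanged when the $A_i$ and $B_i$ are rescaled. By dominated convergence, $\Phi_j$ is a continuous function on a compact space, namely a product of projective spaces of the $\End(V_i)$.

For each $(A,B)$, Lemma \ref{zariski} gives $\gamma\in\Gamma$ with $\varphi(A,\gamma,B)>0$. This $\gamma$ lies in the support of the law of some $Y_j$, $j\geq1$, and then $\Phi_j(A,B)>0$. By compactness there are $p\geq1$ and $c_0\in(0,1]$ such that
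\begin{equation}\label{compact}
\Phi_1+\cdots+\Phi_p\geq c_0\quad\text{everywhere.}
\end{equation}

Now fix $n,B,f$ and put $F_j=\E f(\kappa(Y_{n+j}B))$. For $h,g\in G$ we have $\varphi(h,g,B)=e^{-t\|\kappa(hgB)-\kappa(h)-\kappa(B)\|}$, and hence
\[
f(\kappa(hgB))\geq\varphi(h,g,B)\,f(\kappa(h)+\kappa(B)).
\]
Take $g=Y_j$ and $h=X_{n+j}\cdots X_{j+1}$. Then $h$ is independent of $g$ and has the law of $Y_n$, so $F_j\geq\E[\Phi_j(Y_n,B)f(\kappa(Y_n)+\kappa(B))]$. By \eqref{compact},
\[
F_1+\cdots+F_p\geq c_0\,\E f(\kappa(Y_n)+\kappa(B)).
\]
Finally, \eqref{step} and independence give $F_{j+1}\geq qF_j$, where $q=\E e^{-t\ell(X_1)}\in(0,1]$. Thus $F_p\geq q^pF_j$ for $1\leq j\leq p$, and we can take $c=c_0q^p/p$.
\end{proof}

\subsection{Proof of Theorem \ref{weak}}
\emph{Construction and convexity of $I$.} Fix $t>0$, take $p,c$ from Proposition \ref{key}, and put
\[
Z_n(u)=\E e^{-t\|\kappa(Y_n)-u\|}\in(0,1]\qquad(u\in\fa).
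\]
Condition on $Y_m$, and apply the proposition to the next $n+p$ steps with $B=Y_m$ and $f=e^{-t\|\cdot-u-v\|}$. The triangle inequality then gives
\[
Z_{n+m+p}(u+v)\geq c\,Z_n(u)Z_m(v)\qquad(n,m\geq0).
\]
Consequently the numbers $w_n(x)=-\log(cZ_{n-p}(nx))\in[0,\infty)$, defined for $n\geq p$, satisfy
\begin{equation}\label{subadd}
w_{n+m}\left(\frac{nx+my}{n+m}\right)\leq w_n(x)+w_m(y).
\end{equation}
With $x=y$, Fekete's lemma shows that $w_n(x)/n$ has a limit $I_t(x)\in[0,\infty)$. With $n=m\to\infty$, \eqref{subadd} shows that $I_t$ is midpoint convex. Since $\log Z_n$ is $t$-Lipschitz, so is $I_t$, and the shift by $p$ does not affect the limit:
\[
I_t(x)=\lim_{n\to\infty}-\tfrac1n\log Z_n(nx).
\]
Each $I_t$ is thus continuous and convex, so $I=\sup_{t>0}I_t$ is lower semicontinuous and convex.

\smallskip
\emph{The two bounds.} Write $P_n(x,\delta)=\PP(\|\frac1n\kappa(Y_n)-x\|<\delta)$. For all $t,\delta>0$, the definition of $Z_n$ gives
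\begin{equation}\label{sandwich}
e^{-t\delta n}P_n(x,\delta)\leq Z_n(nx)\leq P_n(x,\delta)+e^{-t\delta n}.
\end{equation}
Suppose that $I(x)<\infty$ and $\delta>0$. Choose $t$ with $t\delta>I(x)$. As $I(x)\geq I_t(x)$, the term $e^{-t\delta n}$ is negligible compared with $Z_n(nx)$, and so
\[
\liminf_{n\to\infty}\tfrac1n\log P_n(x,\delta)\geq-I_t(x)\geq-I(x).
\]
This proves the lower bound for open sets. It also shows that $I=\infty$ outside the closed set $\fa^+$.

Next let $F$ be compact and $\alpha<\inf_FI$. For each $x\in F$, choose $t$ with $I_t(x)>\alpha$, and then $\delta>0$ with $I_t(x)-t\delta>\alpha$. By \eqref{sandwich}, $P_n(x,\delta)\leq e^{-\alpha n}$ for large $n$. Finitely many of these balls cover $F$, which proves the upper bound. \qed

\section{The rate function under moment conditions}\label{sec4}

In this section we prove Theorem \ref{full}. Fix $s_0>0$ such that $C=\log\E e^{s_0\ell(X_1)}$ is finite, and put $L_n=\ell(X_1)+\cdots+\ell(X_n)$. By \eqref{step},
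\begin{equation}\label{crude}
\|\kappa(Y_nB)-\kappa(B)\|\leq L_n\quad(B\in\cE),\qquad\text{and in particular}\quad\|\kappa(Y_n)\|\leq L_n.
\end{equation}

\subsection{Existence of the full LDP}
By \eqref{crude} and Markov's inequality,
\[
\PP(\|\tfrac1n\kappa(Y_n)\|>R)\leq e^{n(C-s_0R)}\qquad(R>0).
\]
For a closed set $F$, apply the upper bound of Theorem \ref{weak} to $F\cap\{\|x\|\leq R\}$, use this estimate on the rest of $F$, and let $R\to\infty$. This gives the upper bound for $F$. The lower bound for the open sets $\{\|x\|>R\}$ gives $I(x)\geq s_0\|x\|-C$, so $I$ is proper. This proves assertion 1. \qed

\subsection{The zero of the rate function}
Fix a coordinate $i$. The sequence $\E\log\|\rho_i(Y_n)\|$ is subadditive, so
\[
\lambda_i:=\lim_{n\to\infty}\tfrac1n\E\log\|\rho_i(Y_n)\|=\inf_{n\geq1}\tfrac1n\E\log\|\rho_i(Y_n)\|
\]
exists, and it is finite by \eqref{crude}. For $B\in\cE$, put
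\[
\sigma_n(B)=\log\|\rho_i(Y_n)B_i\|-\log\|B_i\|,\qquad\text{so that }|\sigma_n(B)|\leq L_n.
\]
The first lemma is the usual Chernoff bound for cocycles, which goes back to Le Page \cite{LePage} (see also \cite[\S6.2]{AG}).

\begin{lemma}\label{chernoff}
Fix $a\in\R$ and a sign, and let $D_n(B)=\pm(\sigma_n(B)-an)$. Suppose that $\sup_B\E D_m(B)<0$ for some $m\geq1$. Then, for some $s>0$, the sequence $M_n=\sup_B\E e^{sD_n(B)}$ is finite and tends to $0$ exponentially fast.
\end{lemma}

\begin{proof}
Let $0<s\leq s_0/2$, so that every $M_n$ is finite. The variable $W=L_m+|a|m$ bounds $|D_m(B)|$ for all $B$. From $e^y\leq1+y+y^2e^{|y|}$ we get
\[
M_m\leq1+s\sup_B\E D_m(B)+s^2\,\E[W^2e^{s_0W/2}].
\]
The last expectation is finite, so $M_m<1$ for small $s$. Given $X_1,\ldots,X_n$, the increment $D_{n+n'}(B)-D_n(B)$ has the law of $D_{n'}(B')$ at the point $B'=Y_nB$. Hence $M_{n+n'}\leq M_nM_{n'}$, and the claim follows.
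\end{proof}

The second lemma says that no starting point grows more slowly, on average, than the norm. This is classically proved with stationary measures \cite{FKifer}. Here it follows from the insertion inequality.

\begin{lemma}\label{uniform}
The number $\beta=\sup_{m\geq1}\frac1m\inf_B\E\sigma_m(B)$ satisfies $\beta\geq\lambda_i$.
\end{lemma}

\begin{proof}
Note that $\beta$ is finite, since $|\sigma_m(B)|\leq L_m$. Take $p,c$ from Proposition \ref{key} with $t=1$. Let $a<\beta$, and write $N=n+p$ and $y^+=\max(y,0)$.

By the definition of $\beta$, Lemma \ref{chernoff} applies with the minus sign. Since $y^+\leq e^{sy}/s$, it gives, for all $B$,
\[
\E(aN-\sigma_N(B))^+\leq M_N/s.
\]
The function $f(u)=1+(u_i-\log\|B_i\|-aN)^+$ is $1$-Lipschitz and at least $1$, so $\log f$ is $1$-Lipschitz. Proposition \ref{key} gives
\[
1+\E(\sigma_N(B)-aN)^+\geq c\,\E\bigl(\log\|\rho_i(Y_n)\|-aN\bigr)\geq c\,(n\lambda_i-aN).
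\]
Subtracting these two estimates and taking the infimum over $B$, we obtain
\[
N(\beta-a)\geq\inf_B\E(\sigma_N(B)-aN)\geq c\,(n\lambda_i-aN)-1-M_N/s.
\]
Divide by $N$ and let $n\to\infty$ to get $\beta-a\geq c(\lambda_i-a)$. As $c$ does not depend on $a$, we may let $a$ increase to $\beta$, which yields $0\geq c(\lambda_i-\beta)$.
\end{proof}

\begin{proof}[Proof of assertion 2]
If $a>\lambda_i$, then Lemma \ref{chernoff} applies with the plus sign, because $\sigma_m(B)\leq\log\|\rho_i(Y_m)\|$. If $a<\lambda_i$, it applies with the minus sign, by Lemma \ref{uniform}. Take $B$ to be the identity and use Markov's inequality in both cases and in every coordinate. With $\lambda=(\lambda_1,\ldots,\lambda_d)$, this gives
\begin{equation}\label{decay}
\limsup_{n\to\infty}\tfrac1n\log\PP\bigl(\|\tfrac1n\kappa(Y_n)-\lambda\|\geq\delta\bigr)<0\qquad\text{for all }\delta>0.
\end{equation}
In particular $\frac1n\kappa(Y_n)\to\lambda$ almost surely, so $\lambda=\lyap$. By \eqref{decay} and the lower bound of the LDP, $I(x)>0$ for $x\neq\lambda$. Finally $P_n(\lambda,\delta)\to1$, so \eqref{sandwich} gives $I_t(\lambda)\leq t\delta$ for all $t,\delta>0$. Hence $I(\lambda)=0$.
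\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Identification of the rate function}
Assertion 3 follows in the standard way, as in \cite{Sert}. We recall Varadhan's lemma \cite[Theorem 4.3.1]{DZ}. If $\xi_n$ satisfies the LDP with a proper rate function $I$, if $\theta$ is continuous, and if $\limsup_n\frac1n\log\E e^{2n\theta(\xi_n)}<\infty$, then
\[
\lim_{n\to\infty}\tfrac1n\log\E e^{n\theta(\xi_n)}=\sup_x\,(\theta(x)-I(x)).
\]
For $\theta\in\fa^*$ and $\xi_n=\frac1n\kappa(Y_n)$ the moment condition holds, since \eqref{crude} gives $\E e^{2\theta(\kappa(Y_n))}\leq(\E e^{2\|\theta\|\ell(X_1)})^n$. So $\Lambda$ exists and is the Legendre transform of $I$. A convex lower semicontinuous function $\fa\to[0,\infty]$ equals its double Legendre transform \cite[Lemma 4.5.8]{DZ}. Therefore $I$ is the Legendre transform of $\Lambda$. \qed

\begin{remark}
Apart from moment bounds on $\ell$, the argument uses only \eqref{step} and the conclusion of Lemma \ref{zariski}. For a single representation, that conclusion follows from irreducibility under $\Gamma$ alone. The same proof therefore applies to $\frac1n\log\|Y_n\|$ for any $\mu$ on $\GL(V)$ whose support acts irreducibly on $V$, with the moment conditions imposed on $\ell$.
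\end{remark}

\end{document}
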